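\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Matroid ports with unbounded information ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The access structure of an ideal secret sharing scheme is a matroid port. How far a matroid port can be from ideal has remained open. The Shannon inequalities give only the trivial bound, and non-Shannon inequalities have given constants slightly larger than one. We show that the information ratio of matroid ports is unbounded: there are ports on $n$ players for which every scheme, linear or not and for secrets of any size, has a share that is $\Omega(\log n/\log\log n)$ times as large as the secret. The same order holds for the average share. The proof uses a chain rule argument with a sequence of virtual shares. We apply it to a grid of V\'amos matroids on which all of its error terms telescope.
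\end{abstract}

\section{Introduction}

Secret sharing goes back to Blakley \cite{Bl79} and Shamir \cite{Sh79}, and for general access structures to Ito, Saito and Nishizeki \cite{ISN87}. A dealer gives each of $n$ players a share of a secret. The qualified sets of players can recover the secret and the other sets learn nothing about it. The family $\Gamma$ of qualified sets is the access structure. The cost of a scheme is the size of the largest share divided by the size of the secret, and the infimum of the cost over all schemes for $\Gamma$ is the information ratio $\sigma(\Gamma)$. The cost is at least one \cite{KGH83}, and a scheme with cost one is called ideal.

Brickell and Davenport \cite{BD91} proved that the access structure of an ideal scheme is a matroid port. Mart\'{\i}-Farr\'e and Padr\'o \cite{MP10} strengthened this to
\begin{equation} \label{eqMP}
\sigma(\Gamma) < 3/2 ~~\Longrightarrow~~ \text{$\Gamma$ is a matroid port.}
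\end{equation}
The ports of a matroid that is representable over a finite field have ideal schemes \cite{Br89}. Seymour \cite{Se92} showed that the ports of the V\'amos matroid do not, see also \cite{BL08}. The problem is to decide whether (\ref{eqMP}) has a converse, with $3/2$ or with any larger constant.

The usual lower bounds for $\sigma(\Gamma)$, including the bound $\Omega(n/\log n)$ of Csirmaz \cite{Cs97}, are derived from the Shannon inequalities. For a matroid port this method gives only $\sigma(\Gamma) \geq 1$, since the rank function of the matroid meets all the constraints. Beimel, Livne and Padr\'o \cite{BLP08} used the Zhang--Yeung inequality \cite{ZY98} to prove $\sigma(\Gamma) \geq 10/9$ for a port of the V\'amos matroid. Improvements, and bounds for other small matroids, are in \cite{MB11}, \cite{FKMP20}, \cite{GR19}, \cite{BBFP21}. For unrestricted schemes all these bounds are below $1.2$. To our knowledge no matroid port was known with $\sigma(\Gamma) \geq 3/2$, and no family of access structures was known for which $\sigma(\Gamma)$ exceeds the best Shannon bound by an unbounded factor. Limits on the use of known non-Shannon inequalities are discussed in \cite{BO11}.

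We prove that (\ref{eqMP}) has no converse with any constant. There are matroid ports on $n$ players with
\[
\sigma(\Gamma) ~\geq~ \Big( \frac{1}{14} - o(1) \Big) \frac{\log n}{\log \log n}.
\]
In particular the Shannon inequalities can underestimate the information ratio by this factor.

Our starting point is the method that Duursma \cite{Du15} used for regenerating codes. A chain rule argument is carried out with an explicit error term. It is then repeated with more and more virtual nodes, so that the error terms cancel at a price that is linear in the number of nodes. The explicit virtual nodes in \cite{Du15} are built from intersections of subspaces. To cover nonlinear schemes we use conditionally independent copies, as in \cite{ZY98}. The resulting inequality is a variant of the inequalities of Mat\'u\v{s} \cite{Ma07}, see also \cite{KR13}, and we do not claim it as new. The new part is a matroid in which the inequality applies at many places, arranged so that every term on its right side is small on average.

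\subsection{Notation}

We write $[\ell] = \{1,\ldots,\ell\}$, and we use juxtaposition for unions of sets and for tuples of random variables. All random variables take finitely many values. For matroids we follow \cite{Ox11}. Let $M$ be a matroid with ground set $E$ and rank function $r$, and let $s \in E$. The port of $M$ at $s$ is the access structure
\[
\Gamma = \{ X \subseteq E \backslash s ~:~ r(Xs) = r(X) \}
\]
on the set of players $E \backslash s$.

A scheme for $\Gamma$ is a family of jointly distributed random variables, one for each element of $E$. The same symbol is used for a subset of $E$ and for the tuple of its variables. The variable $s$ is the secret. It is not constant, and we choose the base of the logarithm so that $H(s)=1$. The constraints are
\[
\begin{array}{lclcl}
\text{(Recovery)} &~~ &H(s|X) = 0 &~~ &\text{for $X \in \Gamma$,} \\
\text{(Privacy)} &~~ &H(s|X) = 1 &~~ &\text{for $X \not\in \Gamma$.}
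\end{array}
\]
The information ratio $\sigma(\Gamma)$ is the infimum, over all schemes, of the largest entropy $H(p)$ of a player $p$. The average information ratio $\bar\sigma(\Gamma)$ is defined in the same way with the mean of $H(p)$ over the players.

The V\'amos matroid has eight elements, divided into four pairs $A, B, C, D$. It has rank four, and its only dependent sets of size at most four are the five circuits
\begin{equation} \label{eqV}
AB, \quad AC, \quad AD, \quad BC, \quad BD.
\end{equation}
Thus $CD$ is independent, and every set of five elements has rank four.

\subsection{Outline and Results}

Section \ref{Svir} contains the only step that goes beyond the Shannon inequalities.

\medskip

(Theorem \ref{T1}) For random variables $A,B,C,D,T$ and for $v \geq 1$,
\begin{align*}
v\, I(A;B|T) ~\leq~ &H(B|T) + v \big( I(C;D|T) + I(A;B|DT) \big) + \binom{v}{2} \big( I(A;B|CT) + I(A;C|BT) \big).
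\end{align*}

In Section \ref{Smat} we construct a matroid $M(m,\ell)$ on the grid $[\ell]^m$. It has a pair of players $c_u$ for each point $u$, a pair $a_L$ for each axis-parallel line $L$, and pairs $b_f, d_f$ for each flag $f$, that is, for each incidence of a point and a line. To each flag we attach a set of players $T_f$, as in Figure \ref{F1}. The sets are large, and the main task is to show that they do not give away the secret.

\medskip

(Theorem \ref{T2}) For a flag $f$ on the line $L$, the set $T_f a_L b_f$ is qualified, and the sets $T_f a_L$ and $T_f b_f$ are not.

\medskip

In Section \ref{Sbnd} we apply Theorem \ref{T1} at every flag, with $(A,B,C,D) = (a_L,b_f,c_u,d_f)$ and $T = T_f s$. By Theorem \ref{T2} the left side is at least $v$. The three terms on the right that contain $A$ telescope over the $\ell$ points of a line. The term $I(C;D|T)$ telescopes over the $m$ lines through a point.

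\medskip

(Theorem \ref{T3}) Let $\alpha, \beta, \gamma$ be the mean entropies of the pairs $a_L, b_f, c_u$ in a scheme for the port of $M(m,\ell)$. For $v \geq 2$,
\[
\frac{\gamma}{m} + \frac{\beta}{v} + \frac{3v}{2\ell}\, \alpha ~\geq~ 1.
\]
For $\ell = m^2$ and $v=m$ we obtain a matroid port with at most $7m^{2m+1}$ players and with $\sigma(\Gamma) \geq m/7$.

\begin{figure}
\[
\begin{array}{c|cccc}
\multicolumn{5}{c}{\text{flags in direction $1$}} \\[1ex]
 &1&2&3&4 \\ \hline
1 &\theta^+ &d &\theta^- &\theta^- \\
2 &\theta^+ &d &\theta^- &\theta^- \\
3 &\theta^+ &d &\theta^- &\theta^- \\
4 &\theta^+ &d &\theta^- &\theta^-
\end{array}
\qquad\qquad
\begin{array}{c|cccc}
\multicolumn{5}{c}{\text{flags in direction $2$}} \\[1ex]
 &~1~&2&~3~&~4~ \\ \hline
1 &\cdot &\theta^+ &\cdot &\cdot \\
2 &\cdot &\theta^+ &\cdot &\cdot \\
3 &\cdot &\star &\cdot &\cdot \\
4 &\cdot &\theta^- &\cdot &\cdot
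\end{array}
\]
\caption{The set $T_f$ for $m=2$, $\ell=4$ and the flag $f$ marked $\star$. Columns give the first coordinate of a point and rows the second. Each entry shows what that flag contributes to $T_f$. The sets $\theta^-, \theta^+$ are defined in (\ref{eqst}).}
\label{F1}
\end{figure}

\section{A chain rule bound with virtual shares} \label{Svir}

We bound $I(A;B)$ in terms of $I(C;D)$ by passing through an auxiliary variable $W$. The last term in the lemma is the error term. It measures the part of $I(A;B)$ that $W$ misses.

\begin{lemma} \label{L1}
Let $W$ be independent of $AD$ given $BC$. Then
\[
I(A;B) ~\leq~ I(C;D) + I(A;B|D) + I(B;W|C) + I(C;W|B) + I(A;B|W).
\]
\end{lemma}
\begin{proof}
The chain rule gives $I(X;Y|U) \leq I(X;Z|U) + I(X;Y|ZU)$ for any four variables. We use this four times.
\begin{align*}
I(A;B) &\leq I(A;W) + I(A;B|W), \\
I(A;W) &\leq I(D;W) + I(A;W|D), \\
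I(D;W) &\leq I(C;D) + I(D;W|C), \\
I(A;W|D) &\leq I(A;B|D) + I(A;W|BD).
\end{align*}
Since $I(AD;W|BC)=0$,
\begin{align*}
I(D;W|C) &\leq I(ABD;W|C) = I(B;W|C), \\
I(A;W|BD) &\leq I(ACD;W|B) = I(C;W|B).
\end{align*}
The sum of the six inequalities is the claim.
\end{proof}

We extend the joint distribution of $A,B,C,D$ with virtual shares $A_1, \ldots, A_v$. Given the values of $A,B,C,D$, they are drawn independently from the conditional distribution of $A$ given $BC$. We write $A_{[t]} = A_1 \cdots A_t$, with $A_{[0]}$ constant.

\begin{proposition} \label{P1}
For $0 \leq t < v$,
\[
I(A;B) ~\leq~ I(C;D) + I(A;B|D) + t \big( I(A;B|C) + I(A;C|B) \big) + I(A_{t+1};B|A_{[t]}).
\]
\end{proposition}
\begin{proof}
Take $W = A_{[t]}$ in the lemma. The virtual shares are independent given $BC$, and each $A_iBC$ has the distribution of $ABC$. Hence
\[
I(B;W|C) = H(W|C) - H(W|BC) \leq \sum_{i \leq t} \big( H(A_i|C) - H(A_i|BC) \big) = t\, I(A;B|C).
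\]
In the same way $I(C;W|B) \leq t\, I(A;C|B)$. The triples $(A,B,W)$ and $(A_{t+1},B,W)$ have the same distribution, so that $I(A;B|W) = I(A_{t+1};B|A_{[t]})$.
\end{proof}

Each error term is now the information that the next virtual share adds about $B$. Together the error terms are at most $H(B)$, however many virtual shares are used.

\begin{theorem} \label{T1}
For random variables $A,B,C,D,T$ and for an integer $v \geq 1$,
\[
v\, I(A;B|T) ~\leq~ H(B|T) + v \big( I(C;D|T) + I(A;B|DT) \big) + \binom{v}{2} \big( I(A;B|CT) + I(A;C|BT) \big).
\]
\end{theorem}
\begin{proof}
For constant $T$, sum the proposition over $0 \leq t < v$ and use
\[
\sum_{t=0}^{v-1} I(A_{t+1};B|A_{[t]}) = I(A_{[v]};B) \leq H(B).
\]
For general $T$, apply this case to the conditional distribution for each value of $T$ and take the mean.
\end{proof}

\begin{remark} \label{R1}
If entropy is replaced by rank in the V\'amos matroid (\ref{eqV}), and $T$ is empty, the inequality reads $v \leq 2$. A scheme for a single V\'amos port can avoid the contradiction by using somewhat larger shares, for which the mutual informations on the right are positive. The construction in the next section keeps these terms close to zero on average, even when the shares are many times as large as the secret.
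\end{remark}

\section{Construction of the matroid} \label{Smat}

We glue small matroids by subtracting their nullities from the cardinality function. This is a standard use of submodular functions \cite{Ed70}, \cite{Ox11}, and the function $\delta$ below is a predimension of the kind used in \cite{Hr93}.

Let $N_1, \ldots, N_k$ be matroids, called the pieces, on subsets $E_1, \ldots, E_k$ of a finite set $E$. Let $r_i$ be the rank function of $N_i$. For $X \subseteq E$ put
\begin{equation} \label{eqr}
\eta_i(X) = |X \cap E_i| - r_i(X \cap E_i), \qquad \delta(X) = |X| - \sum_i \eta_i(X), \qquad r(X) = \min_{X \subseteq Y \subseteq E} \delta(Y).
\end{equation}
For any choice of pairwise disjoint sets $O_i \subseteq E_i$ we have $|Y| \geq \sum_i |Y \cap O_i|$, and therefore
\begin{equation} \label{eqO}
\delta(Y) ~\geq~ \sum_i \big( r_i(Y \cap E_i) - |Y \cap (E_i \backslash O_i)| \big).
\end{equation}

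\begin{lemma} \label{L2}
Assume that there are pairwise disjoint sets $P_i \subseteq E_i$ such that $E_i \backslash P_i$ is independent in $N_i$. Then
\begin{enumerate}
\item[(a)] $r$ is the rank function of a matroid $M$ on $E$.
\item[(b)] $r(X) \leq r_i(X)$ for $X \subseteq E_i$.
\item[(c)] If $Z$ is a circuit of $N_i$ and $e \in Z$, then $Z \backslash e$ spans $e$ in $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $\eta_i$ is nonnegative, nondecreasing and supermodular. Thus $\delta$ is submodular.

(a) With $O_i = P_i$ all terms in (\ref{eqO}) are nonnegative. Hence $0 \leq r(X) \leq \delta(X) \leq |X|$. The function $r$ is integer valued and nondecreasing. If $Y$ and $Y'$ attain the minimum for $X$ and $X'$, then
\[
r(X) + r(X') = \delta(Y) + \delta(Y') \geq \delta(Y \cup Y') + \delta(Y \cap Y') \geq r(X \cup X') + r(X \cap X').
\]

(b) We have $r(X) \leq \delta(X) \leq |X| - \eta_i(X) = r_i(X)$.

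(c) Let $Y$ attain the minimum for $Z \backslash e$. If $e \not\in Y$, then adding $e$ to $Y$ raises both $|Y|$ and $\eta_i(Y)$ by one and lowers no other nullity. So $\delta(Y \cup e) \leq \delta(Y)$ in all cases, and $r(Z) \leq r(Z \backslash e)$.
\end{proof}

Let $m \geq 1$ and $\ell \geq 2$. A \emph{point} is an element $u$ of $[\ell]^m$. The \emph{line} $L(u,j)$ through $u$ in direction $j \in [m]$ consists of the $\ell$ points that agree with $u$ outside coordinate $j$. A \emph{flag} is a pair $f=(u,j)$. We say that it lies at the point $u$ and on the line $L(u,j)$. There are $\ell^m$ points, $m\ell^{m-1}$ lines and $m\ell^m$ flags. The ground set $E$ consists of the secret $s$ and the following players.
\[
\begin{array}{lcl}
\text{For each point $u$:} & &\text{a pair $c_u$.} \\
\text{For each line $L$:} & &\text{a pair $a_L = \{x_L, z_L\}$.} \\
\text{For each flag $f$:} & &\text{two pairs $b_f, d_f$ and one element $y_f$.}
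\end{array}
\]
There is one piece for each flag and one for each line.
\begin{itemize}
\item For a flag $f$ at $u$ and on $L$, the piece $N_f$ is the V\'amos matroid (\ref{eqV}) with
\[
A = \{y_f, z_L\}, \qquad B = b_f, \qquad C = c_u, \qquad D = d_f.
\]
We take $P_f = y_f b_f d_f$. The remaining three elements are independent.
\item For a line $L$, the piece $N_L$ is a single circuit, on the set
\[
E_L = \{s, x_L\} \cup \{ y_f : \text{$f$ on $L$} \}.
\]
We take $P_L = \{x_L\}$.
\end{itemize}
Lemma \ref{L2} applies. We denote the matroid by $M(m,\ell)$ and its port at $s$ by $\Gamma(m,\ell)$.

\bigskip

Next we define the sets $T_f$. They depend on a choice of a \emph{type} $1$, $2$ or $3$ for every flag. The types are used only in the proof and are not part of the matroid. The type of a flag $f$ at $u$ determines two sets $\theta_f^- \subset \theta_f^+$, which we call the \emph{states} of $f$.
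\begin{equation} \label{eqst}
\begin{array}{cccc}
\toprule
\text{type} &1 &2 &3 \\ \midrule
\theta_f^- &c_u &b_f &d_f \\[0.5ex]
\theta_f^+ &~b_f c_u~ &~b_f c_u~ &~b_f d_f~ \\
\bottomrule
\end{array}
\end{equation}
For a flag $(u,j)$ on the line $L$ we define, by recursion on $j$,
\begin{equation} \label{eqT}
T_{u,j} ~=~ \bigcup_{w \in L} T_{w,j-1}\, d_{w,j-1} ~~\cup \bigcup_{w \in L,\; w_j < u_j} \theta^+_{w,j} ~~\cup \bigcup_{w \in L,\; w_j > u_j} \theta^-_{w,j}.
\end{equation}
For $j=1$ the first union is left out.

To solve the recursion, fix $f=(u,j)$ and consider the set of flags
\[
F(u,j) = \{ (w,i) ~:~ i \leq j, ~~ w_k = u_k \text{ for all $k<i$ and all $k>j$} \}.
\]
A flag $(w,i)$ in $F(u,j)$ is a \emph{main flag} if $w_i = u_i$ and a \emph{side flag} otherwise. The flag $f$ is itself a main flag.

\begin{proposition} \label{P2}
The set $T_f$ is the union of one state $\theta_g$ for each side flag $g$ and the pair $d_g$ for each main flag $g \neq f$. There is at most one main flag on each line. There is at most one side flag at each point, and none at $u$.
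\end{proposition}
\begin{proof}
The flags of $F(u,j)$ in direction $j$ are those on $L=L(u,j)$. Apart from $f$ they are side flags, and each contributes one state to (\ref{eqT}). For $j>1$, the other flags of $F(u,j)$ form the disjoint union of the sets $F(w,j-1)$, $w \in L$. These points $w$ agree with $u$ in the first $j-1$ coordinates, so main and side flags keep their meaning. By induction, $T_{w,j-1}\, d_{w,j-1}$ consists of a state for each side flag in $F(w,j-1)$ and the pair $d_g$ for each main flag $g$ in it. This proves the first claim.

A line in direction $i$ has only one point $w$ with $w_i=u_i$. If $(w,i)$ is a side flag, then $w \neq u$ and $i$ is the first coordinate in which $w$ and $u$ differ. This proves the other claims.
\end{proof}

\begin{theorem} \label{T2}
Let $f$ be a flag on the line $L$. For every choice of types,
\[
T_f a_L b_f \in \Gamma(m,\ell), \qquad T_f a_L \not\in \Gamma(m,\ell), \qquad T_f b_f \not\in \Gamma(m,\ell).
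\]
\end{theorem}
\begin{proof}
Let $f=(u,j)$. The set $T_f a_L b_f$ contains $z_L$. For every flag $g=(w,j)$ on $L$ it also contains one of the pairs $b_g, c_w, d_g$. Each of these pairs forms a circuit of $N_g$ with $\{y_g,z_L\}$. By Lemma \ref{L2}(c) the set spans $y_g$ for all $g$ on $L$. It contains $x_L$, and so by the circuit $E_L$ it spans $s$.

For the other two sets we use the description of $T_f$ in Proposition \ref{P2}. Let
\[
\rho ~=~ \sum_{g \text{ side}} r_g(\theta_g) ~+ \sum_{g \text{ main},~ g \neq f} 2.
\]
Subadditivity of $r$ and Lemma \ref{L2}(b) give $r(T_f) \leq \rho$. Thus $T_f a_L$ and $T_f b_f$ have rank at most $\rho+2$. It remains to show that $\delta(Y) \geq \rho+3$ for every $Y$ that contains $T_f a_L s$ or $T_f b_f s$. We apply (\ref{eqO}) with the following sets, where $g$ is a flag at the point $w$ and on the line $K$.
\[
\begin{array}{lcl}
O_g = P_g\, c_w & &\text{if $g$ is a side flag,} \\
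O_g = P_g\, z_K & &\text{if $g$ is a main flag and $g \neq f$,} \\
O_f = P_f\, c_u\, z_L = E_f, & &O_L = \{s, x_L\}.
\end{array}
\]
For all other pieces we take $O_i = P_i$. By Proposition \ref{P2} no pair $c_w$ and no element $z_K$ is used twice, so the sets are pairwise disjoint. We bound the terms of (\ref{eqO}) in turn.

For a side flag $g$, the set $Y$ contains $\theta_g$. None of the states in (\ref{eqst}) spans $z_K$ in $N_g$. Hence
\[
r_g(Y \cap E_g) - |Y \cap \{z_K\}| ~\geq~ r_g(\theta_g).
\]
For a main flag $g \neq f$, the set $Y$ contains $d_g$, and $c_w d_g$ is independent in $N_g$. Hence
\[
r_g(Y \cap E_g) - |Y \cap c_w| ~\geq~ 2.
\]
These terms add up to at least $\rho$. The pieces with $O_i=P_i$ give nonnegative terms. Since $E_L$ is a circuit, the terms for $f$ and $L$ add up to
\begin{equation} \label{eqtop}
r_f(Y \cap E_f) + |Y \cap \{s,x_L\}| - \epsilon,
\end{equation}
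where $\epsilon = 1$ if $E_L \subseteq Y$ and $\epsilon = 0$ otherwise. Note that $\epsilon=1$ implies $x_L, y_f \in Y$. If $Y$ contains $a_L s$, then the first term of (\ref{eqtop}) is at least $1+\epsilon$ and the second is $2$. If $Y$ contains $b_f s$, then the first term is at least $2$ and the second is at least $1+\epsilon$. In both cases (\ref{eqtop}) is at least $3$.
\end{proof}

\section{Lower bound for the information ratio} \label{Sbnd}

Fix a scheme for $\Gamma(m,\ell)$. Let $\alpha$ be the mean of $H(a_L)$ over all lines, $\beta$ the mean of $H(b_f)$ over all flags, and $\gamma$ the mean of $H(c_u)$ over all points. For a given choice of types, and for a flag $f$ at $u$ and on $L$, put
\begin{align*}
\Lambda_f &= I(c_u ; d_f \,|\, T_f s), \\
\Delta_f &= I(a_L ; b_f \,|\, c_u T_f s) + I(a_L ; c_u \,|\, b_f T_f s) + I(a_L ; b_f \,|\, d_f T_f s).
\end{align*}
We choose the types independently and uniformly, and write $\Ex$ for the mean over this choice. The two lemmas give the two telescoping sums.

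\begin{lemma} \label{L3}
For every point $u$ and every choice of types, $\sum_{j=1}^m \Lambda_{u,j} \leq H(c_u)$.
\end{lemma}
\begin{proof}
We have $\Lambda_{u,j} = H(c_u | T_{u,j}\, s) - H(c_u | T_{u,j}\, d_{u,j}\, s)$. By (\ref{eqT}), $T_{u,j}\, d_{u,j} \subseteq T_{u,j+1}$ for $j<m$. So the terms are successive decreases of the entropy of $c_u$ along one increasing chain of sets.
\end{proof}

\begin{lemma} \label{L4}
For every line $L$, $\sum_{f \text{ on } L} \Ex\, \Delta_f \leq 3 H(a_L)$.
\end{lemma}
\begin{proof}
Order the flags on $L$ by the coordinate that varies along $L$. If $f'$ is the successor of $f$, then $T_f\, \theta_f^+ = T_{f'}\, \theta_{f'}^-$ by (\ref{eqT}). For every choice of types, therefore,
\begin{equation} \label{eqtel}
\sum_{f \text{ on } L} \big( H(a_L \,|\, T_f\, \theta_f^- s) - H(a_L \,|\, T_f\, \theta_f^+ s) \big) ~\leq~ H(a_L).
\end{equation}
For the three types of $f$, the term for $f$ in (\ref{eqtel}) equals the first, the second and the third term of $\Delta_f$, respectively. The set $T_f$ does not depend on the type of $f$. So the mean of the term is $\Ex\, \Delta_f / 3$.
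\end{proof}

We now combine the results of the previous two sections at a single flag.

\begin{proposition} \label{P3}
For every flag $f$, every choice of types and every integer $v \geq 2$,
\[
1 ~\leq~ \Lambda_f + \frac{H(b_f)}{v} + \frac{v}{2}\, \Delta_f.
\]
\end{proposition}
\begin{proof}
Let $f$ lie at $u$ and on $L$. By the chain rule,
\begin{equation} \label{eqhot}
I(a_L ; b_f \,|\, T_f s) = I(a_L s ; b_f \,|\, T_f) - I(s ; b_f \,|\, T_f) \geq I(s ; b_f \,|\, T_f a_L) - I(s ; b_f \,|\, T_f).
\end{equation}
By Theorem \ref{T2}, $I(s ; b_f | T_f a_L) = 1$ and $I(s ; b_f | T_f) = 0$. Apply Theorem \ref{T1} with $(A,B,C,D) = (a_L,b_f,c_u,d_f)$ and $T = T_f s$, and divide by $v$. The three terms of $\Delta_f$ appear with coefficient $1$ or $(v-1)/2$, and both are at most $v/2$.
\end{proof}

\begin{theorem} \label{T3}
For every scheme for $\Gamma(m,\ell)$ and every integer $v \geq 2$,
\[
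\frac{\gamma}{m} + \frac{\beta}{v} + \frac{3v}{2\ell}\, \alpha ~\geq~ 1.
\]
\end{theorem}
\begin{proof}
Take the mean of the proposition over all flags and all choices of types. There are $m$ flags at each point, so by Lemma \ref{L3} the mean of $\Lambda_f$ is at most $\gamma/m$. There are $\ell$ flags on each line, so by Lemma \ref{L4} the mean of $\Delta_f$ is at most $3\alpha/\ell$.
\end{proof}

\begin{corollary} \label{C1}
For $m \geq 2$, the matroid port $\Gamma(m,m^2)$ has at most $7m^{2m+1}$ players and
\[
\sigma(\Gamma(m,m^2)) ~\geq~ m/7.
\]
For $n \to \infty$ there are matroid ports on $n$ players with $\sigma(\Gamma) \geq (1/14 - o(1)) \log n / \log\log n$.
\end{corollary}
\begin{proof}
The number of players is $2m^{2m} + 2m^{2m-1} + 5m^{2m+1} \leq 7m^{2m+1}$. For $\ell=m^2$ and $v=m$ the theorem becomes
\begin{equation} \label{eqm}
\gamma + \beta + \tfrac{3}{2}\, \alpha ~\geq~ m.
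\end{equation}
Each of $\alpha,\beta,\gamma$ is at most twice the largest entropy of a share, which gives the first claim.

For a given large $n$, let $m$ be maximal with $7m^{2m+1} \leq n$. Then $m = (1/2 + o(1)) \log n / \log\log n$. Add elements parallel to one of the players until there are $n$ players. A scheme for the new port restricts to a scheme for $\Gamma(m,m^2)$.
\end{proof}

For $m=11$ the bound exceeds the constant $3/2$ in (\ref{eqMP}). After a change of weights, the same argument bounds the average share.

\begin{corollary} \label{C2}
For $m \geq 2$ there is a matroid port $\Gamma$ on $9m^{2m+1}$ players with $\bar\sigma(\Gamma) \geq 2m/27$.
\end{corollary}
\begin{proof}
Let $\ell=m^2$. In $M(m,\ell)$, replace each element of each pair $c_u$ by a class of $m$ parallel elements, and each element of each pair $a_L$ by a class of $\ell$ parallel elements. The new port has $(2+2+5)\, m\ell^m$ players. Given a scheme for it, keep from each class a share of least entropy. The result is a scheme for $\Gamma(m,\ell)$, and its means $\alpha,\beta,\gamma$ satisfy (\ref{eqm}). The entropies of the shares in the given scheme add up to at least
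\[
m \sum_u H(c_u) + \ell \sum_L H(a_L) + \sum_f H(b_f) ~=~ m\ell^m (\gamma + \alpha + \beta) ~\geq~ m\ell^m \cdot \frac{2m}{3}. \qedhere
\]
\end{proof}

\begin{remark} \label{R2}
Recovery and privacy are used only to evaluate (\ref{eqhot}). Suppose that a scheme has $H(s|X) \leq \varepsilon$ for the qualified sets and $H(s|X) \geq 1-\varepsilon$ for the other sets. Then the right side of (\ref{eqhot}) is at least $1-3\varepsilon$, and the lower bounds hold after multiplication by $1-3\varepsilon$. The information ratio of matroid ports thus remains unbounded for every fixed $\varepsilon < 1/3$.
\end{remark}

\begin{remark} \label{R3}
We have not determined the largest information ratio of a matroid port on $n$ players. In our construction each new direction adds a constant to the bound and multiplies the number of players by more than $\ell$. We do not know whether the ratio can grow like a power of $n$.
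\end{remark}

\end{document}
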